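\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{How Late Can the First Observer Be?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how little time can be left to the first civilization among $N$ planets, when evolution is an arbitrary Markov network of $n$ stages, with setbacks, alternative routes and sterilization. At a given probability $P_0$ that observers arise, we prove that the chain of $n$ equal steps is exactly the worst case as soon as $N\ge e\,n!\,\ln[1/(1-P_0)]$. For all other values it is the worst case up to an explicit factor independent of $n$, about $1.01$ for $N=10^{13}$ and $P_0=1/2$. Our bounds strictly improve the formula of Feoli and Rampone, and show that the expected living time is always at least the fraction $1/(1+\sqrt{2n\ln(eN/P_0)})$ of the biosphere lifetime, to be compared with Carter's $1/(n+1)$. We deduce a sharp form of the Mediocrity Anthropic Principle.
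\end{abstract}

\rightline{\em Omne genus motus et coetus experiundo}

\rightline{\em Lucretius}

\section{Introduction}

Carter~\cite{carter} showed that, if intelligence needs $n$ very improbable steps and a biosphere lasts a time $t_0$, observers should expect only a time $t_0/(n+1)$ to be left to them. The conclusion is severe when $n$ is large, and the counts considered by Barrow and Tipler~\cite{bt} go up to the order of $10^5$.

Feoli and Rampone~\cite{fr} brought the number $N$ of earth-like planets into the argument. Taking $(t/\alpha)^n$ as the probability of success by time $t$ on each planet, they computed the expected living time of the first civilization and observed that it grows with $N$. On this ground they proposed a Mediocrity Anthropic Principle (MAP), which asks the Universe for enough planets to give observers an appreciable future.

Carter's model has since been fitted to the fossil record~\cite{hanson,watson,carter08}, and extended to branching histories~\cite{aldous} and to populations of planets~\cite{grabby}. Its hypotheses have also been questioned. Mills {\em et al.}~\cite{mills} doubt that the steps are improbable at all. Snyder-Beattie and Bonsall~\cite{sb} find that catastrophes which undo a step can change the predicted timing, and reversals are built into the recent Markov model of Spahn and Teufl~\cite{st}. Since nobody knows the true network of evolution, one would like a formula which holds for all of them.

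The passage time through a Markov network of $n$ stages is said to have a phase-type law of order $n$. The chain of $n$ equal steps gives the Erlang law, which Aldous and Shepp~\cite{as} and O'Cinneide~\cite{oc91} proved to be the least variable one at a given mean. But an anthropic argument conditions on a remote lower tail, and there a comparison at a given probability is needed. For sums of independent exponential times, that is without setbacks, it is provided by single crossing theorems (see Yu~\cite{yu} and the references there). For general networks the closest result we know is the steepest increase property of O'Cinneide and Yao~\cite{oc99,yao}: the density divided by $t^{n-1}$ does not increase. He {\em et al.}~\cite{he} used it to bound truncated moments. In our problem it yields Carter's $t_0/(n+1)$ as a lower bound, with no dependence on the number of planets or on the probability of success.

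In this paper we find that dependence. We obtain the least living time over all networks, exactly when $N$ is large compared with $n!$, and up to a small explicit factor otherwise (Section 2). We then establish what the MAP can guarantee (Section 3), and comment on the limits of the result (Section 4). The main tool is a comparison inequality for phase-type laws, proved in Appendix I.

\section{Carter's formula for evolutionary networks}

\subsection{Evolution may turn back}

We make three assumptions.

\begin{itemize}
\item A biosphere is a continuous-time Markov chain with $n$ {\em stages} and two absorbing states, intelligence and sterility. It starts in one of the stages. The initial law and the constant jump rates $k_{ij}\ge0$ are arbitrary, and together we call them a {\em network}.

\item Each of $N$ planets draws its network from a common, arbitrary distribution. The draws and the evolutions are independent.

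\item Each planet is habitable for a time $t_0$, and time is counted from the start of its habitability.
\end{itemize}

No step is required to be slow. The model of $n$ independent exponential steps, with any timescales $\alpha_i$, is included: given the order in which the steps occur, the intervals between them are independent exponential times, so that it is a randomly drawn chain.

Let $F(t)$ be the probability that a given planet has reached intelligence by time $t$. The probability that at least one has done so is
\begin{equation}
P(t)=1-[1-F(t)]^N .
\end{equation}
We suppose that $P_0=P(t_0)$ is positive, and put
\begin{equation}
\Lambda=-\ln(1-P_0),\qquad p=F(t_0)=1-(1-P_0)^{1/N},
\end{equation}
so that $P_0/N\le p\le\Lambda/N$. Let $\overline t$ be the expected time of the first appearance, given that it occurs before $t_0$. An integration by parts gives the living time, in units of $t_0$, as
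\begin{equation}\label{L}
L=\frac{t_0-\overline t}{t_0}=\frac1{P_0}\int_0^1P(ut_0)\,du .
\end{equation}
With the approximation $F=(t/\alpha)^n$ this becomes
\begin{equation}\label{FR}
L_{FR}=\frac1{P_0}\int_0^1\left[1-(1-pu^n)^N\right]du ,
\end{equation}
which is equation (15) of~\cite{fr} in integral form. It equals $1/(n+1)$ for $N=1$.

\subsection{The evolution probability cannot grow too fast}

Let $Y_r$ be a sum of $r$ independent exponential times of mean one, and let $Z_r=r-Y_r$, with $Z_0=0$. The Erlang distribution function is
\begin{equation}
G(a)=\Pr(Y_n\le a)=e^{-a}\sum_{j\ge n}\frac{a^j}{j!}.
\end{equation}
We define two functions by
\begin{equation}
\psi(G(a))=aG'(a),\qquad y(s)=e^s\psi(e^{-s})\quad(s>0).
\end{equation}
The chain of equal steps, for which $F(t)=G(t/\alpha)$, satisfies $tF'=\psi(F)$ whatever $\alpha$ is.

From $(aG')'=(n-a)G'$ we get
\begin{equation}\label{psi}
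\psi'(G(a))=n-a,\qquad \psi(G(a))=\E[Z_n;\,Z_n>n-a].
\end{equation}
Thus $\psi$ is concave. Moreover $y(s)=\E[Z_n\,|\,Z_n>z]$, where $z$ is fixed by $\Pr(Z_n>z)=e^{-s}$, so that $y$ increases from $0$ to $n$. In terms of $U(z)=\E(Z_n-z)_+$ we have
\begin{equation}
y'(s)=y(s)-z=U(z)/|U'(z)| .
\end{equation}
The density of $Z_n$ is log-concave, and tail integrals of log-concave functions are log-concave~\cite{prekopa}. Hence $U$ is log-concave, $y'$ does not increase, and $y$ is concave.

\begin{proposition}
Under the assumptions of Section 2.1, $F$ is absolutely continuous, $0<F(t)<1$ for $t>0$, and for almost every $t>0$
\begin{align}
tF'&\le\psi(F)\qquad\hbox{whenever }F\le G(1),\label{A}\\
tF'&\le\kappa\,\psi(F/\kappa),\qquad \kappa=e/2,\label{B}\\
tF'&\le F\sqrt{2n\ln(1/F)},\label{C}\\
tF'&\le-n(1-F)\ln(1-F).\label{D}
\end{align}
\end{proposition}

The proof is given in Appendices I--III. The steepest increase property gives $tF'\le nF$, and each of (\ref{A}), (\ref{B}) and (\ref{D}) is strictly stronger.

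\subsection{Which network leaves the least time?}

Given $n$, $N$ and $P_0$, let $\lambda$ be the solution of $G(\lambda)=p$. The chain of $n$ equal steps with timescale $\alpha=t_0/\lambda$ has existence probability $P_0$, and its living time is
\begin{equation}\label{Ln}
L_n(N,P_0)=\frac1{P_0}\int_0^1\left\{1-[1-G(\lambda u)]^N\right\}du .
\end{equation}

\begin{theorem}
Every model of Section 2.1 with $n$ stages, $N$ planets and existence probability $P_0$ satisfies
\begin{equation}\label{main}
L\ge\frac{L_n(N,P_0)}{1+\varepsilon},\qquad
\varepsilon=\begin{cases}0&\hbox{if }\lambda\le1,\\[1mm]
\dfrac{1-\ln2}{\ln(1/p)}&\hbox{if }\lambda>1.\end{cases}
\end{equation}
If $\lambda\le1$, and in particular if $N\ge e\,n!\,\Lambda$, the minimum of $L$ is exactly $L_n(N,P_0)$. It is attained only when $F(t)=G(\lambda t/t_0)$ on $[0,t_0]$.
\end{theorem}

To prove this we set $\xi(t)=G^{-1}(F(t))$. This function is locally absolutely continuous on $(0,t_0]$, with $\xi(t_0)=\lambda$ and
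\begin{equation}
\frac{t\xi'}{\xi}=\frac{tF'}{\psi(F)} .
\end{equation}
If $\lambda\le1$, then $F\le G(1)$ up to $t_0$, and by (\ref{A}) this ratio is at most $1$. Otherwise we put $s=\ln(1/F)\ge\ln(1/p)$. Since $y$ is concave and vanishes at $0$, (\ref{B}) gives
\begin{equation}
\frac{t\xi'}{\xi}\le\frac{y(s+\ln\kappa)}{y(s)}\le1+\frac{\ln\kappa}{s}\le1+\varepsilon .
\end{equation}
In both cases, integrating from $ut_0$ to $t_0$, we find
\begin{equation}\label{point}
F(ut_0)\ge G(\lambda u^{1+\varepsilon}),\qquad0\le u\le1 .
\end{equation}
We insert this in (\ref{L}) and change variable to $w=u^{1+\varepsilon}$. Since $du/dw\ge1/(1+\varepsilon)$, we obtain (\ref{main}). For $\varepsilon=0$, equality in (\ref{main}) forces equality in (\ref{point}) for all $u$, by continuity. Finally, $N\ge e\,n!\,\Lambda$ implies $p\le1/(e\,n!)\le G(1)$, that is $\lambda\le1$. This completes the proof.

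The condition $\lambda\le1$ means $\alpha\ge t_0$. Thus the exact result covers the whole regime $\alpha\gg t_0$ assumed in~\cite{carter,fr}, while placing no restriction on the rates of the competing networks.

As an example we take the estimate $N=10^{13}$ of~\cite{fr} and $P_0=1/2$, so that $p\simeq6.9\times10^{-14}$. The minimum is exactly (\ref{Ln}) for all $n\le15$, which includes the range $3\le n\le9$ usually inferred from the history of the Earth~\cite{grabby}. For every larger $n$ we have $\varepsilon<0.011$, so that (\ref{Ln}) still gives the minimum to about one per cent.

\subsection{Many steps cost less time than expected}

For small $n$ and very large $N$, the values (\ref{FR}) and (\ref{Ln}) are close. For $n\gg\ln N$ they differ even in order of magnitude.

\begin{theorem}
Every model of Section 2.1 satisfies
\begin{equation}\label{root}
L\ge\frac1{1+\sqrt{2n\ln(eN/P_0)}} .
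\end{equation}
The same bound holds for the living time $L^{(1)}=(pt_0)^{-1}\int_0^{t_0}F\,dt$ on any given planet, conditional on its own success.
\end{theorem}

Indeed $1-(1-F)^N$ is concave in $F$, so that $P(t)/P_0\ge F(t)/p$ and $L\ge L^{(1)}$. The variable $w=tF(t)/(pt_0)$ increases from $0$ to $1$ on $[0,t_0]$, and $F\ge pw$. By (\ref{C}),
\begin{equation}
\frac{dw}{dt}=\frac{F+tF'}{pt_0}\le\left(1+\sqrt{2n\ln\frac1{pw}}\right)\frac{F}{pt_0}.
\end{equation}
The function $s\mapsto1/(1+\sqrt{2ns})$ is convex, and Jensen's inequality gives
\begin{equation}
L^{(1)}\ge\int_0^1\frac{dw}{1+\sqrt{2n\ln[1/(pw)]}}\ge\frac1{1+\sqrt{2n\ln(e/p)}} .
\end{equation}
Since $p\ge P_0/N$, the theorem follows.

The order of (\ref{root}) cannot be improved. For the chain of equal steps, $tF'/F\ge y_0=y(\ln(1/p))$ up to $t_0$. Hence $P(ut_0)\le Np\,u^{y_0}$ and
\begin{equation}
L_n(N,P_0)\le\frac{\Lambda}{P_0}\,\frac1{1+y_0}.
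\end{equation}
The variables $Z_n/\sqrt n$ have unit variance and converge to a standard normal one. So, as $n\to\infty$, $y_0/\sqrt n$ tends to the mean of the upper normal tail of probability $p$, which is asymptotic to $\sqrt{2\ln(1/p)}$ for small $p$. Letting first $n$ and then $N$ grow, we see that (\ref{root}) is sharp up to the factor $\Lambda/P_0$. This is less than $1.39$ for $P_0\le1/2$.

With $n=10^5$, $N=10^{13}$ and $P_0=1/2$, formula (\ref{FR}) gives
$$L_{FR}\le\frac{\Lambda}{P_0(n+1)}<\frac1{72000},$$
whereas every network has $L>1/2600$. The reason is that $10^{13}$ planets cannot compensate for $10^5$ slow steps. If observers are to be likely, the steps must be fast, and the power law no longer applies.

\section{A sharp Mediocrity Anthropic Principle}

The growth of $L$ with $N$ observed in~\cite{fr} holds for every fixed $F$. With $H=-\ln(1-F)$ and $\beta(x)=x/(e^x-1)$, we have
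\begin{equation}
\frac{\partial}{\partial\ln N}\ln\frac{P(t)}{P(t_0)}=\beta(NH(t))-\beta(NH(t_0))\ge0
\qquad(0<t\le t_0),
\end{equation}
because $\beta$ decreases. But adding planets at fixed $F$ also raises $P_0$. The next result separates the two effects.

\begin{theorem}
For any number of independent planets with $n$ stages, even if their networks have different distributions,
\begin{equation}\label{free}
L\ge L_n(\infty,P_0)\equiv\frac1{P_0}\int_0^1\left[1-(1-P_0)^{u^n}\right]du>L_{FR}\ge\frac1{n+1}.
\end{equation}
For $n\ge2$ and fixed $P_0$, the value $L_n(N,P_0)$ strictly decreases with $N$ and tends to $L_n(\infty,P_0)$. For $n=1$ the two are equal.
\end{theorem}

In fact (\ref{D}) says that $tH'\le nH$ on each planet. The function $K=-\ln(1-P)$ is the sum of the functions $H$ of all planets, so that $K(t)/t^n$ does not increase. Thus $K(ut_0)\ge\Lambda u^n$, and (\ref{L}) gives the first inequality. The other two follow from $(1-p)^x<1-px$ and $1-(1-px)^N\ge xP_0$, valid for $0<x<1$. The dependence on $N$ is proved in Appendix III.

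So the MAP can be given an exact form:

\begin{quote}
{\em An existence probability $P_0$ assures the first observers an expected living time of at least $\delta t_0$, whatever the networks of $n$ stages and the number of planets, if and only if $\delta\le L_n(\infty,P_0)$.}
\end{quote}

For $P_0=1/2$ this threshold lies between $1/(n+1)$ and $1.39/(n+1)$. It approaches $1$ only as $P_0\to1$. The abundance of planets therefore improves the guarantee by making observers almost certain. At a fixed existence probability, more planets allow slower steps, and the worst case comes closer to Carter's value.

\section{What fine tuning can and cannot do}

Feoli and Rampone distinguished two ways of obtaining observers, by tuning the parameters and by multiplying the attempts. A network offers about $n^2$ rates to tune. Theorem 1 shows that, once the number of attempts and the chance of success are given, this freedom is useless for delaying the observers. When $\lambda\le1$, no arrangement of loops, catastrophes or dead ends makes them appear later than a plain chain does.

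The result has three limits. First, for $\lambda>1$ we have not decided whether the factor $1+\varepsilon$ can be removed. Second, $n$ counts all the stages, fast ones included. Third, the rates are constant. Some hypothesis of this kind is necessary: if the environment opens the way to intelligence only at a late date, as suggested in~\cite{mills}, the living time can be arbitrarily short.

\section*{Appendix I}

In this Appendix we prove the comparison inequality behind (\ref{A})--(\ref{C}). Ordering the stages by a quantity attached to their future goes back to~\cite{as,oc91}, where the quantity is the mean remaining time. Here it is the probability of success by time $t$, so that the order may change with $t$.

We call a convex function $\phi$ on the real line {\em admissible} if its right derivative $g$ grows at most linearly at $-\infty$ and
\begin{equation}\label{adm}
g(\sigma)\le\E\,g(\sigma+Z_1)\qquad\hbox{for all }\sigma .
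\end{equation}
Since $\E Z_1=0$, (\ref{adm}) holds whenever $g$ is convex.

\begin{lemma}
Let $F$ belong to a single network with $n$ stages, and suppose that $F$ is not identically zero. For every $t>0$ and every admissible $\phi$, with $V=tF'(t)$,
\begin{equation}\label{comp}
F\,\phi\!\left(\frac VF\right)+(1-F)\,\phi\!\left(-\frac V{1-F}\right)\le\E\,\phi(Z_n).
\end{equation}
\end{lemma}

We construct a function $\Phi(t)$ which does not increase, starts below the right side of (\ref{comp}), and stays above the left side.

\medskip\noindent{\em 1. The test functions.}
The function $\delta^{-1}\int_0^\delta\phi(\sigma+a)\,da+\delta\sigma^2$ is again admissible, and both sides of (\ref{comp}) converge as $\delta\to0$. So we may assume that $g$ is a continuous, strictly increasing bijection of the line. We put
$$\phi_r(\sigma)=\E\,\phi(\sigma+Z_r),\qquad g_r=\phi_r',\qquad
\phi_r^*(\mu)=\max_\sigma\,[\mu\sigma-\phi_r(\sigma)].$$
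Each $g_r$ is also a continuous, strictly increasing bijection, and $(\phi_r^*)'=g_r^{-1}$. For $r\ge1$,
\begin{equation}\label{rec}
\phi_r\ge\phi_{r-1},\qquad g_r\ge g_{r-1},\qquad
\phi_r(\sigma)+g_r(\sigma)=\phi_{r-1}(\sigma+1).
\end{equation}
The first relation is Jensen's inequality, and the second follows by averaging (\ref{adm}). The third follows by differentiating
$\phi_r(\sigma)=e^{-\sigma-1}\int_{-\infty}^{\sigma+1}e^u\phi_{r-1}(u)\,du$.

\medskip\noindent{\em 2. The stages as moving points.}
Let $x_j(t)$ be the probability of reaching intelligence by time $t$ from the state $j$, and let $v_j=t\dot x_j\ge0$. The two absorbing states give the fixed points $(x,v)=(1,0)$ and $(0,0)$. The backward equation and its derivative read
\begin{equation}\label{back}
\dot x_i=\sum_jk_{ij}(x_j-x_i),\qquad
\dot v_i=\dot x_i+\sum_jk_{ij}(v_j-v_i),
\end{equation}
where $j$ runs over all states.

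The $x_i$ are entire functions of $t$, nondecreasing for $t\ge0$. For a stage $i$, either $x_i\equiv0$, or $0<x_i(t)<1$ for all $t>0$. Let $x_1,\dots,x_d$, with $1\le d\le n$, be the distinct functions of the second kind, each represented by one stage. We call $t>0$ {\em regular} if their $d$ values are distinct. By analyticity the other times are isolated.

\medskip\noindent{\em 3. The function $\Phi$.}
For real $b$ and $m_1,\dots,m_d\ge0$, we define on $[0,1]$ the step functions
$$R(x)=\#\{i\le d:\,x_i(t)\le x\},\qquad \mu(x)=b+\sum_{i:\,x_i(t)>x}m_i,$$
and we set
\begin{equation}
D(t;b,m)=\sum_{i=1}^dm_iv_i(t)-\int_0^1\phi^*_{R(x)}(\mu(x))\,dx,\qquad
\Phi(t)=\max_{b,m}D(t;b,m).
\end{equation}

Let $t$ range over a compact subinterval of $(0,\infty)$. Then the $v_i$ are bounded. The two extreme intervals, on which $\mu$ equals $b+\sum m_i$ and $b$, have lengths bounded away from zero. Moreover $\phi_r^*(\mu)\ge A|\mu|-\max_\pm\phi_r(\pm A)$ for every $A\ge0$. Taking $A$ large we get
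$$D\le\hbox{const}-|b|-\Big|b+\sum m_i\Big|.$$
Since $D(t;0,0)$ is bounded, the maximum is attained in a fixed compact set. On that set $D$ is uniformly Lipschitz in $t$, because passing from $t$ to $t'$ changes the integrand only on a set of length at most $\sum_i|x_i(t)-x_i(t')|$. Hence $\Phi$ is locally Lipschitz on $(0,\infty)$.

We shall use the identity
\begin{equation}\label{parts}
\sum_im_iW(x_i)=\int_0^1\mu(x)W'(x)\,dx ,
\end{equation}
valid for every continuous piecewise linear $W$ with $W(0)=W(1)=0$.

\medskip\noindent{\em 4. A maximizer gives a concave majorant.}
Fix a regular time and a maximizer $(b,m)$. We label the points so that $0=x_0<x_1<\dots<x_d<x_{d+1}=1$, and for $0\le r\le d$ we put
$$\ell_r=x_{r+1}-x_r,\qquad\mu_r=b+\sum_{i>r}m_i,\qquad\sigma_r=g_r^{-1}(\mu_r).$$
Then
\begin{equation}\label{Dsum}
D=\sum_{r=1}^dm_rv_r-\sum_{r=0}^d\ell_r\phi_r^*(\mu_r).
\end{equation}
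Let $W$ be the continuous function with $W(0)=0$ and slope $\sigma_r$ on $[x_r,x_{r+1}]$. We have $\partial D/\partial b=-W(1)$ and $\partial D/\partial m_r=v_r-W(x_r)$. So at the maximum
\begin{equation}\label{kkt}
W(1)=0,\qquad W(x_r)\ge v_r,\qquad W(x_r)=v_r\ \hbox{ if }m_r>0 .
\end{equation}
By (\ref{rec}),
$$g_r(\sigma_r)=\mu_r\le\mu_{r-1}=g_{r-1}(\sigma_{r-1})\le g_r(\sigma_{r-1}),$$
and so $\sigma_r\le\sigma_{r-1}$. Thus $W$ is concave, and it lies above the points $(x_j,v_j)$ of all states.

\medskip\noindent{\em 5. $\Phi$ does not increase.}
If $m_r>0$, then (\ref{kkt}) and concavity give $v_j-v_r\le\sigma_r(x_j-x_r)$ for every state $j$. By (\ref{back}),
\begin{equation}\label{vdot}
m_r\dot v_r\le m_r(1+\sigma_r)\dot x_r ,
\end{equation}
which is also trivially true if $m_r=0$.

Suppose that $\Phi$ is differentiable at the chosen time, as it is almost everywhere. The difference $\Phi(\cdot)-D(\cdot\,;b,m)$ is nonnegative and vanishes there, so that $\dot\Phi=\partial D/\partial t$. We use (\ref{Dsum}), (\ref{vdot}), $m_r=\mu_{r-1}-\mu_r$, $\mu_r=g_r(\sigma_r)$ and $\phi_r^*(\mu_r)=\mu_r\sigma_r-\phi_r(\sigma_r)$. They give
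\begin{align*}
\dot\Phi&=\sum_{r=1}^d\left\{m_r\dot v_r+\dot x_r\left[\phi_r^*(\mu_r)-\phi_{r-1}^*(\mu_{r-1})\right]\right\}\\
&\le\sum_{r=1}^d\dot x_r\left[\mu_{r-1}(1+\sigma_r)-\phi_{r-1}^*(\mu_{r-1})-g_r(\sigma_r)-\phi_r(\sigma_r)\right]\\
&\le\sum_{r=1}^d\dot x_r\left[\phi_{r-1}(1+\sigma_r)-g_r(\sigma_r)-\phi_r(\sigma_r)\right]=0 .
\end{align*}
The last line uses $\dot x_r\ge0$, the definition of $\phi_{r-1}^*$, and (\ref{rec}).

\medskip\noindent{\em 6. The initial value.}
As $t\to0$, the number $a=\max_{i\le d}x_i(t)$ tends to zero. Each ratio $v_i/x_i$ tends to the order of the zero of $x_i$, and so all of them stay below some constant $B$. Let $\widetilde W$ vanish at $0$ and $1$, with slope $B$ on $[0,a]$ and slope $-Ba/(1-a)$ on $[a,1]$. Then $\widetilde W(x_i)\ge v_i$. By (\ref{parts}) and the definition of $\phi_r^*$, for all $b$ and $m$,
$$D\le\int_0^1\phi_{R(x)}(\widetilde W'(x))\,dx\le a\,\phi_d(B)+(1-a)\,\phi_d\!\left(-\frac{Ba}{1-a}\right).$$
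The right side tends to $\phi_d(0)\le\phi_n(0)$. Together with step 5, this gives $\Phi(t)\le\E\,\phi(Z_n)$ for all $t>0$.

\medskip\noindent{\em 7. Conclusion.}
At a regular time, (\ref{parts})--(\ref{kkt}) and Jensen's inequality on $[0,F]$ and on $[F,1]$ give
$$\Phi=\sum_{r=0}^d\ell_r\phi_r(\sigma_r)\ge\int_0^1\phi(W')\,dx\ge
F\phi\!\left(\frac{W(F)}F\right)+(1-F)\phi\!\left(-\frac{W(F)}{1-F}\right).$$
The point $(F,V)$ is the average of the points $(x_j,v_j)$ under the initial law. Since $W$ is a concave majorant, $0\le V\le W(F)$. The function $w\mapsto F\phi(w/F)+(1-F)\phi(-w/(1-F))$ is nondecreasing for $w\ge0$, because $g$ increases. This proves (\ref{comp}) at regular times, and by continuity at all $t>0$.

\section*{Appendix II}

Here we deduce (\ref{A})--(\ref{C}). We first take a single network with $F>0$, and put $\rho=V/F$. For a nonnegative admissible $\phi$, Lemma 1 gives
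\begin{equation}\label{one}
F\phi(\rho)\le\E\,\phi(Z_n).
\end{equation}

\medskip\noindent{\em The exact bound.}
Fix $0<a<1$ and put $c=n-a$. The natural test function $(\sigma-c)_+$ is not admissible. However $Z_n\le n$, and so we can correct it beyond $n$ without changing its expectation. Let $\Delta_0=e^{a-1}-a$, which lies in $(0,1)$, and take
\begin{equation}
\phi(\sigma)=(\sigma-c)_++\frac{(\sigma-n)_+^2}{2\Delta_0}.
\end{equation}
To check (\ref{adm}) we put $\Delta(\sigma)=\E(\sigma+Z_1-n)_+-(\sigma-n)_+\ge0$. For $\sigma<c$ we have $g(\sigma)=0$ and there is nothing to prove. For $\sigma\ge c$ the condition reads
\begin{equation}\label{check}
\Delta(\sigma)/\Delta_0\ge e^{-(\sigma+1-c)} .
\end{equation}
With $w=\sigma+1-n\ge1-a$ we have $\E(\sigma+Z_1-n)_+=w-1+e^{-w}$. If $\sigma\le n$, then $\Delta=w-1+e^{-w}\ge\Delta_0$. If $\sigma>n$, then $\Delta=e^{-w}\ge e^{-(\sigma+1-c)}$. In both cases (\ref{check}) holds.

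Since $\phi(\rho)\ge\rho-c$ and $\E\,\phi(Z_n)=U(c)$, (\ref{one}) gives $V\le cF+U(c)$. By (\ref{psi}) this is
\begin{equation}\label{tangent}
V\le\psi(G(a))+(n-a)\,[F-G(a)],\qquad0<a\le1,
\end{equation}
where the value $a=1$ is included by continuity. Note that (\ref{tangent}) holds whatever the value of $F$.

\medskip\noindent{\em The bound with the factor $e/2$.}
We take $\phi=(\sigma-c)_+^2$, with $c$ real, so that
\begin{equation}\label{square}
F(\rho-c)_+^2\le\E(Z_n-c)_+^2=2\int_c^\infty U(u)\,du .
\end{equation}
We pass from such moments to a probability by log-concavity, following the method of Pinelis~\cite{pinelis} and Bentkus~\cite{bentkus}.

For $c<n$ the right side of (\ref{square}) is at most $(n-c)^2G(n-c)$. Letting $c\to n$ we see that $\rho<n$. The case $\rho=0$ is trivial, so we may write $\rho=y(s)$ with $s>0$. Let $z$ satisfy $\Pr(Z_n>z)=e^{-s}$, and put $\nu=\rho-z>0$. Then $U(z)=\nu e^{-s}$ and $U'(z)=-e^{-s}$. The tangent to $\ln U$ at $z$ gives
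$$U(u)\le\nu e^{-s}e^{-(u-z)/\nu}\qquad\hbox{for all }u .$$
With $c=z-\nu$, (\ref{square}) yields $4\nu^2F\le2e\,\nu^2e^{-s}$, that is $s\le\ln(\kappa/F)$. Hence $\rho\le y(\ln(\kappa/F))$, which is (\ref{B}).

\medskip\noindent{\em The square root bound.}
We take $\phi=e^{\theta\sigma}$ with $\theta>0$. Then
$$Fe^{\theta\rho}\le\left(\frac{e^\theta}{1+\theta}\right)^n\le e^{n\theta^2/2},$$
so that $V\le n\theta F/2+\theta^{-1}F\ln(1/F)$. The infimum over $\theta$ is the right side of (\ref{C}), which is therefore concave in $F$.

\medskip\noindent{\em Random networks.}
If the network is drawn at random, then by Tonelli's theorem $F$ is absolutely continuous, and $(F,tF')$ is almost everywhere the average of the pairs $(F,V)$ of the single networks. Step 2 of Appendix I and $P_0>0$ give $0<F<1$ for $t>0$. The bounds (\ref{tangent}), (\ref{B}) and (\ref{C}) hold also for networks with $F\equiv0$, and their right sides are concave in $F$. So they are preserved by averaging. If the averaged $F$ is at most $G(1)$, we choose $a=G^{-1}(F)$ in (\ref{tangent}) and obtain (\ref{A}).

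\section*{Appendix III}

It remains to prove (\ref{D}) and the last part of Theorem 3.

The function $\eta(x)=-x\ln x$ is concave and nonnegative on $[0,1]$, so it is enough to prove (\ref{D}) for a single network. Let $\pi_i(s)$ be the probability of being in stage $i$ at time $s$. By the Markov property, $F'(t)=\sum_i\pi_i(s)\dot x_i(t-s)$ for each $s<t$. We integrate over $s$, as Norris, Peres and Zhai do in discrete time~\cite[Lemma 2.1]{npz}:
\begin{equation}\label{avg}
tF'(t)=\sum_{i=1}^n\int_0^t\pi_i(s)\,\dot x_i(t-s)\,ds .
\end{equation}
Let $\pi_{ii}(s)$ be the probability of being in $i$ at time $s$ when starting from $i$. The Markov property also gives $\pi_{ii}(s)[1-x_i(u-s)]\le1-x_i(u)$ for $s\le u$. Therefore
\begin{equation}\label{return}
\int_0^u\pi_{ii}(s)\,\dot x_i(u-s)\,ds\le[1-x_i(u)]\int_0^u\frac{\dot x_i(w)}{1-x_i(w)}\,dw=\eta(1-x_i(u)).
\end{equation}
Let $\tau_i$ be the time of the first visit to $i$. Let $M_i$ be the conditional probability of no success by time $t$, given the history up to $\min(\tau_i,t)$. Then $\E M_i=1-F(t)$, and $M_i=1-x_i(t-\tau_i)$ when $\tau_i\le t$. By the strong Markov property and (\ref{return}), the $i$th term of (\ref{avg}) is at most $\E\,\eta(M_i)\le\eta(1-F(t))$. Summing over $i$ we obtain (\ref{D}).

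Now let $n\ge2$ and $h=G'/(1-G)$. The function $h$ strictly increases, because $1/h(a)=\int_0^\infty(1+w/a)^{n-1}e^{-w}dw$. We define $\chi$ by $\chi(H)=a\,h(a)$, where $H=-\ln[1-G(a)]$. Differentiating and using (\ref{psi}), we find
\begin{equation}
\chi'(H)=n-a+a\,h(a)=\E[Y_n-a\,|\,Y_n>a]=\int_0^\infty\exp\left(-\int_a^{a+w}h\right)dw .
\end{equation}
So $\chi$ is strictly concave, with $\chi(0)=0$ and $\chi'(0)=n$. It follows that, for $K>0$, the quantity $N\chi(K/N)$ strictly increases with $N$ and tends to $nK$.

The function $K_N(u)=-N\ln[1-G(\lambda u)]$ satisfies $uK_N'=N\chi(K_N/N)$ and $K_N(1)=\Lambda$. Hence
\begin{equation}
\ln\frac1u=\int_{K_N(u)}^{\Lambda}\frac{dK}{N\chi(K/N)} .
\end{equation}
For each $0<u<1$, $K_N(u)$ therefore strictly decreases with $N$ and tends to $\Lambda u^n$. The integrand of (\ref{Ln}) is $1-e^{-K_N(u)}$, and the claim follows by monotone convergence. For $n=1$ we have $K_N(u)=\Lambda u$ for every $N$.

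\end{document}
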